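# Dichotomy for Sequential Voting

Claude

*Autonomous unpublished manuscript*

**Abstract**

Suppose that voters cast their ballots one at a time and in public, and that each is strategic and knows everyone's preferences. From any point in such an election, backward induction singles out a winner. For which scoring rules can that winner be found efficiently?

We answer this for all pure scoring rules with polynomially bounded scores. The deciding feature is diversity of liking. If the rule ever awards two different point values among the positions other than the last, then finding the winner, given the ballots already cast, is PSPACE-complete. Otherwise it is in P. So veto and the trivial rule are the only easy cases. Borda, $k$-approval, half-approval, and even 2-veto are PSPACE-complete, with unweighted voters and unrestricted ballots.

## 1 Introduction

Much of the complexity theory of voting concerns a coalition that acts against a background of sincere voters. In a roll-call vote, however, everyone may be strategic, and each voter must anticipate how later voters will respond. The resulting game of perfect information is known as a *Stackelberg voting game*. When preferences are strict, all its subgame-perfect equilibria have the same winner.

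The computational study of these games began with Xia and Conitzer [XC10] and Desmedt and Elkind [DE10]. Both papers give efficient algorithms for a bounded number of candidates and leave the unbounded case open, and Xia and Conitzer conjectured PSPACE-hardness. Desmedt and Elkind, who studied plurality, observed that the problem is in PSPACE even when a history of ballots is part of the input. Recently, Elkind [Elk26] proved PSPACE-completeness for plurality with abstention when the ballots available to the voters are restricted. Online manipulation [HHR14] is a different sequential problem, in which the nonmanipulators are treated as adversaries.

Hemaspaandra and Hemaspaandra [HH07] showed that a manipulation problem can be classified for all scoring vectors at once. They proved that weighted coalitional manipulation is in P if $\alpha_2=\cdots=\alpha_m$ and is NP-complete otherwise. Their reduction gives some candidates head starts that leave no slack, which forces those candidates into prescribed positions. It uses cyclic shifts to keep other candidates out of the way, and encodes a hard problem in the core that remains. Dichotomies for possible winners [BD10,BR12] and for control [HHS14] followed.

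We carry that method over to sequential voting. Our voters share no goal, so a prescribed position must be enforced by later voters who are willing to punish a deviation. We show that punishments of this kind cut every hard rule down to one of three cores, and that each core is PSPACE-hard.

A *scoring rule* $f$ produces, in time polynomial in $m$, an integer vector $f(m)=(\alpha_1,\ldots,\alpha_m)$ with $\alpha_1\ge\cdots\ge\alpha_m$. A ballot is a linear order on the candidates $1,\ldots,m$, and gives $\alpha_i$ points to the candidate in position $i$. The highest total wins, and ties go to the lowest-numbered candidate. The rule is *pure* [BD10] if each $f(m)$ arises from $f(m+1)$ by deleting one entry. It is *polynomially bounded* if $\alpha_1-\alpha_m$ is bounded by a polynomial in $m$.

Sequential Winner Problem, $\mathrm{SW}_f$

**Given:** A list $S$ of ballots already cast over $m$ candidates, a sequence $T$ of unweighted voters with strict preferences over those candidates, and a candidate $p$.

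**Question:** If the voters of $T$ vote in order, each free to cast any ballot, is $p$ the subgame-perfect winner with respect to $f(m)$?

This is the problem that must be solved in order to play the game from a given position. We prove that it is in P if $\alpha_1=\cdots=\alpha_{m-1}$ for all $m$, and is PSPACE-complete otherwise. The condition is the mirror image of the one in [HH07], with veto taking the place of plurality. Our hardness proofs use the list $S$, as does the proof in [HH07], and we do not classify the special case in which $S$ is empty.

## 2 Main Result: Dichotomy Theorem for Pure Scoring Rules

**Theorem 2.1** *Let $f$ be a pure, polynomially bounded scoring rule. If $f(m)$ satisfies $\alpha_1=\cdots=\alpha_{m-1}$ for every $m$, then $\mathrm{SW}_f$ is in P. Otherwise $\mathrm{SW}_f$ is PSPACE-complete.*

Shifting a vector or multiplying it by a positive number does not change the winner, and we do so freely. We also use the following observation throughout.

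**Observation 2.2** *Suppose some consecutive voters all rank the outcomes in a set $A$ above all other outcomes. If they can jointly cast ballots after which the equilibrium outcome lies in $A$, then the equilibrium outcome at the start of their turns lies in $A$. In particular, consecutive voters with identical preferences obtain the best outcome they can jointly reach.*

**Proof** Use backward induction along those ballots. Each voter can secure an outcome in $A$, and so chooses one. ❑

**Proof of Theorem 2.1** A depth-first evaluation of the game tree shows that $\mathrm{SW}_f$ is in PSPACE.

**The easy case**

If all scores are equal, candidate 1 wins. So let the vector be $(1,\ldots,1,0)$, and let $n$ voters remain. Give each candidate $c$ a *slot* $(k,c)$ for every integer $k$ that is at least its current number of vetoes, and order the slots lexicographically. A veto deletes the lowest slot of its target, and the owner of the lowest surviving slot wins.

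Let $M$ be the multiset of owners of the lowest $n+1$ slots. The next voter's possible effects on the lowest $n$ remaining slots are exactly the deletions of one element of $M$. (Vetoing a candidate outside $M$ has the effect of deleting the last owner.) So the voters take turns deleting elements of $M$, and the survivor wins.

This game has a classical solution (see [Mou83]): go through the voters *in reverse*, each deleting her least preferred remaining element. We recall why. Suppose that this procedure, applied to $M$ with voters $n,\ldots,2$, leaves $\{a,b\}$. Run it in parallel on $M$ with one element removed. At every step the second multiset is the first with one element removed, so the second run leaves $a$ or $b$. If the removed element is $a$, the two runs make the same deletions and the second leaves $b$, and symmetrically. By induction, voter 1 thus chooses between $a$ and $b$, as claimed.

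**List games**

For hardness we use an intermediate model. A *list game* has candidates, a scoring vector $\beta$, and a list of distinct candidates, each with a test on the final tally $x$. A listed candidate is *active* if its test holds. The outcome is the first active candidate, or $\bot$ if there is none. The voters move in sequence, have strict preferences over the listed candidates, and rank $\bot$ last.

A *difference test* for $c$ has the form $x_c-x_z>\theta$, where the *reference* $z$ is unlisted. An *absolute test* has the form $x_c>\theta$. Thresholds are integers written in unary. A candidate is *idle* if it is neither listed nor used in a test. A *$(\beta,h)$-game* has only difference and absolute tests, at most $h$ references, and at least one idle candidate. It is a *basic $\beta$-game* if all its tests are difference tests with the same reference $L$.

A game or election *simulates* a list game $G$ if it has the same equilibrium outcome, once every outcome not on $G$'s list is read as $\bot$. Each of our simulations starts with $G$'s voters, who rank $G$'s list as before and everything else below it. We use two devices.

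- We append a *block* of identical voters, who rank $G$'s list at the top and in list order. By Observation 2.2, it suffices to check two things at each tally left by $G$'s voters: the block cannot elect an inactive member of $G$'s list, and it can elect the first active member.
- We declare some ballots *irregular*, and arrange that once one is cast, a new candidate called an *alarm* wins. (A block, if there is one, then ranks the alarm first.) Since an alarm is read as $\bot$, irregular ballots give $G$'s voters no useful option.

We now state the claims that we need. They are proved after the case analysis. All constructions take time polynomial in the size of the given game and the scores involved.

**Claim 2.3** *Let $b_1\ge\cdots\ge b_r$ be integers, not all equal, with mean $\mu$, and let $g$ be the gcd of their differences. Let $N$ be a multiple of $r$ exceeding a suitable polynomial in $r$, $b_1-b_r$, $n$, and $D$. Let $d\in(g\mathbb Z)^r$ have sum zero and entries bounded by $D$ in absolute value. Then any $n$ ballots for the vector $b$ can be extended to $N$ ballots in which each candidate $i$ scores $N\mu+d_i$.*

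**Claim 2.4** *If $\alpha_1>\alpha_{m-1}$, every basic $\alpha$-game is simulated by a sequential election with vector $\alpha$ and a list $S$ of ballots already cast.*

**Claim 2.5** *Let $\beta'$ arise from $\beta$ by deleting the first $i$ and the last $j$ entries, where $i\le j$. Every $(\beta',h)$-game is simulated by a $(\beta,h+i)$-game.*

**Claim 2.6** *Let $h\ge1$, and suppose that*
$$\alpha_2-\alpha_{m-h}>h(\alpha_{m-h+1}-\alpha_m).\tag{1}$$
*Then every $((\alpha_2,\ldots,\alpha_{m-1}),h)$-game is simulated by a basic $\alpha$-game.*

**Claim 2.7** *Fix positive integers $\gamma$ and $\eta$. Every basic $(1,0,\ldots,0)$-game is simulated by a basic $(\gamma,0,\ldots,0,-\eta)$-game with polynomially many candidates.*

**Claim 2.8** *From a quantified Boolean formula $\Phi$ we can compute polynomially bounded numbers $q\ge10$ and $Q_0\geq q$, and construct games of each of the following kinds in which a designated candidate wins if and only if $\Phi$ is true.*

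1. *A basic $(1,0,\ldots,0)$-game with any given number of candidates that is at least $q$.*
2. *A $((1,\ldots,1,0),1)$-game with any given number of candidates that is at least $q$.*
3. *A $(\beta,Q_0)$-game, for any given $\beta$ of length at least $Q_0$ in which no $q$ consecutive entries are equal.*

**The hard case**

Suppose that $\alpha_1>\alpha_{m-1}$ for some $m$. By purity this holds for all larger $m$. We reduce from the PSPACE-complete problem of deciding whether $\Phi$ is true [SM73]. By Claim 2.4, it suffices to produce a basic $f(m)$-game, for some sufficiently large but polynomially bounded $m$, that simulates one of the games of Claim 2.8.

First suppose that $\alpha_2=\alpha_{m-1}$ for every $m\ge3$. By purity, for all large $m$ the vector is a shift of $(\gamma,0,\ldots,0,-\eta)$ for fixed $\gamma>0$ and $\eta\ge0$. We use Claim 2.8(1), together with Claim 2.7 if $\eta>0$.

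Otherwise purity gives $\alpha_2>\alpha_{m-1}$ for all large $m$. Take $Q\ge Q_0+2$, also larger than a suitable constant depending on $f$. Let $m=Q^3$ and $\alpha=f(m)$. Condition (1) holds with $h=1$. So Claims 2.5 and 2.6 give:

(i) For $K\le m-1$, every $((\alpha_2,\ldots,\alpha_K),1)$-game is simulated by a basic $\alpha$-game.

Let $P=2Q+q$. We also have:

(ii) If $\alpha_3>\alpha_P$, there is a $K$ with $P<K\le m-1$ such that every $((\alpha_3,\ldots,\alpha_{K-1}),Q)$-game is simulated by a basic $\alpha$-game.

To see this, put $D(K)=\alpha_3-\alpha_K$, so that $D(P)\ge1$. If $(\alpha_2,\ldots,\alpha_K)$ violates (1) with $h=Q$, then $D(K)\ge(1+1/Q)D(K-Q)$. Since the scores are polynomially bounded, this cannot happen for all of $K=P+Q,P+2Q,\ldots$ for more than $O(Q\log m)$ steps. So (1) holds for some $K=O(Q^2\log m)$, and $K<m$. Now apply Claim 2.6 to $(\alpha_2,\ldots,\alpha_K)$, and then apply (i).

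Say that a *run starts at $j$* if $\alpha_j=\alpha_{j+q-1}$. Consider the least $j\in\{2,\ldots,Q\}$ at which a run starts.

- If $j=2$, let $K\leq m-1$ be the first position with $\alpha_K<\alpha_2$. Then $(\alpha_2,\ldots,\alpha_K)$ is a veto vector. Use (i) and Claim 2.8(2).
- If $j=3$, then $(\alpha_2,\ldots,\alpha_{q+1})$ is a plurality vector. Use (i) and Claim 2.8(1).
- If $j\ge4$, then $(\alpha_{j-1},\ldots,\alpha_{j+q-2})$ is a plurality vector. It arises from the vector in (ii) by deleting $j-4$ entries at the top and at least that many at the bottom. Use (ii), Claim 2.5, and Claim 2.8(1).
- If there is no such $j$, then no $q$ consecutive entries of $(\alpha_3,\ldots,\alpha_Q)$ are equal. Use (ii), Claim 2.5, and Claim 2.8(3).

Each case composes a constant number of polynomial-time constructions. It remains to prove the claims.

**Pinning and padding**

Below, $n$ is the number of voters of the game being simulated, $x$ is their tally, and $\Theta$ bounds the absolute values of that game's thresholds. We write $X$ for the tally after the block has voted.

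**Proof of Claim 2.3** The $r$ cyclic shifts of a ballot give all candidates the same total. Complete each given ballot to such a set. Swapping two adjacent candidates in one ballot of a fresh set transfers any chosen gap $b_l-b_{l+1}$ from any chosen candidate to any other.

Fix a nonzero gap $\gamma$. Modulo $\gamma$, the number $g$ is a sum of fewer than $\gamma$ gaps, and breadth-first search finds one. So $g$ is a signed sum of $O(b_1-b_r)$ gaps. The vector $d$ is a sum of at most $rD$ transfers of $g$. Fill up with unmodified sets of shifts. ❑ Claim 2.3

**Proof of Claim 2.4** Normalize so that $\alpha_m=0$ and the scores have gcd 1. Let $\delta=\alpha_1$, and let $\mu<\delta$ be the mean of $\alpha_2,\ldots,\alpha_{m-1}$. Make $L$ candidate 1. The block has $B$ voters, where $m-2$ divides $B$ and $B(\delta-\mu)>n\delta+2\Theta$.

Give $L$ a head start of 0, each listed $c$ a head start of $-B\delta-\theta_c$, and everyone else a head start of $-B\delta$. Lower that of one idle candidate by less than $m$, so that the sum is divisible by $m$. Claim 2.3 provides a list $S$ that realizes these head starts up to a common constant.

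A listed $c$ can win only by strictly outscoring $L$, and this requires $x_c-x_L>\theta_c$. Conversely, if that inequality holds, the block ranks $c$ first and $L$ last and shifts the others cyclically. Then $c$ beats $L$ and has at least $-\Theta$ points. Everyone else has at most $n\delta+\Theta-B(\delta-\mu)<-\Theta$ points. ❑ Claim 2.4

**Proof of Claim 2.5** Let $b_l$ be the $l$th lowest entry of $\beta$. Add references $z_1,\ldots,z_i$, and put alarms $a_1,\ldots,a_j$ at the front of the list. The test for $a_l$ is $x_{a_l}-x_{z_l}>n(b_l-\beta_l)$ if $l\le i$, and is $x_{a_l}>nb_l$ otherwise.

These tests leave no slack. By induction on $l$, no alarm is active exactly when every ballot gives each $a_l$ the score $b_l$ and each $z_l$ the score $\beta_l$. Call such ballots regular. They distribute exactly the scores of $\beta'$ among the original candidates. ❑ Claim 2.5

**Proof of Claim 2.6** Normalize so that $\alpha_m=0$, and let $\delta=\alpha_1$. Call the given game the inner game. We may assume that its references are $z_1,\ldots,z_h$, as (1) remains true for smaller positive $h$. Add a new reference $L$ and an alarm $a$. A ballot is regular if it gives $\delta$ to $L$ and 0 to $a$.

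By (1), $\alpha_2>\alpha_{m-1}$. Let $g$ be the gcd of the differences among $\alpha_2,\ldots,\alpha_{m-1}$. By Claim 2.3 there are $B_0$ and $\Lambda$ such that $B_0$ ballots with prescribed first and last candidates can give $L$ any total $\Lambda+d$ with $d\in g\mathbb Z$ and $|d|\le n\delta$. Put
$$B'=(2n+B_0)\delta+\Theta,\qquad B=B_0+hB',$$
$$\tau_j=\Lambda+B'\bigl(j\alpha_2+(h-j)\alpha_{m-h}\bigr)+n(\delta-\alpha_2).$$

The block has $B$ voters. The new list starts with $a$ and the candidates that had absolute tests. Then come $z_1$, the candidates with reference $z_1$, $z_2$, the candidates with reference $z_2$, and so on. Within each part the inner order is kept. The new tests are as follows.

| Candidate | Test |
|---|---|
| $a$ | $X_a-X_L>(B-n)\delta$ |
| $c$ with an absolute test | $X_c-X_L>\theta_c+(B-n)\delta$ |
| $z_j$ | $X_{z_j}-X_L+\tau_j>0$ |
| $c$ with reference $z_j$ | $X_c-X_L+\tau_j>\theta_c+B\delta$ |

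The block can elect $a$ exactly when some ballot was irregular, and it does so by ranking $a$ first and $L$ last. So suppose that all ballots were regular.

A candidate $c$ with an absolute test can become active only if $x_c>\theta_c$. If it is the first active candidate of the inner list, then ranking $c$ first and $L$ last elects it.

Now let $c$ have reference $z_j$. If $c$ is elected, then $c$ is active and $z_j$ is not. Hence $X_c-X_{z_j}>\theta_c+B\delta$, and so $x_c-x_{z_j}>\theta_c$.

Conversely, let $c$ be the first active candidate of the inner list. The block always ranks $c$ first and $z_j$ last. In $B_0$ ballots it gives $L$ the total $\Lambda+x_{z_j}-n\alpha_2$. In the other ballots it puts $z_1,\ldots,z_{j-1}$ among positions $m-h+1,\ldots,m-1$, and puts $L$ in position 2 exactly $jB'$ times and in position $m-h$ otherwise.

Then $X_L=x_{z_j}+\tau_j$. So $z_j$ is inactive, $c$ is active, and the earlier candidates with reference $z_j$ are inactive. For $i<j$, condition (1) gives
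$$\tau_j-\tau_i\ge B'(\alpha_2-\alpha_{m-h})\ge B'+hB'\alpha_{m-h+1}.$$
Since $X_{z_i}\le(n+B_0)\delta+hB'\alpha_{m-h+1}$, the candidate $z_i$ is inactive. Since $B'\ge n\delta+\Theta$, so are the candidates with reference $z_i$. Finally, $X_L\ge B'$ makes $a$ and the candidates with absolute tests inactive. Thus $c$ is elected. ❑ Claim 2.6

**Proof of Claim 2.7** Each ballot now consists of a vote worth $\gamma$ and a veto worth $-\eta$. Let the block have $B=2(2n\gamma+n+1+\Theta)$ voters. Append new candidates $t_1,\ldots,t_{B+1}$ to the list, and then an alarm $a$. A ballot is regular if it vetoes $a$.

An originally listed $c$ has the test $X_c-X_L>\gamma\theta_c+B(\gamma+\eta)$. Writing $\ell=X_L+B\eta/2$, we let $t_i$ be active if $X_{t_i}\ge\ell$, and we let $a$ be active if $X_a-B\gamma+n\eta\ge\ell$.

If all ballots were regular, electing $a$ requires $\ell\le0$, and hence a veto for each of the $B+1$ candidates $t_i$. This is impossible. The block then cannot elect an originally inactive candidate, and it elects the first active one by voting for it and vetoing $L$.

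If some ballot was irregular, then $x_a\ge\eta-n\eta$. The block gives all its votes to $a$. It uses at most $B/2+n\gamma$ vetoes to bring $\ell$ into $[1,\eta]$, and at most $n\gamma$ more to make every $X_{t_i}\le0$. The remaining vetoes go to an idle candidate. Now $a$ is the only active candidate. ❑ Claim 2.7

**The plurality and veto cores**

**Proof of Claim 2.8, parts 1 and 2** In the Maker–Breaker game, two players alternately claim vertices from a set $U$. Maker wins if she claims all of some set $E$ in a given family, and otherwise Breaker wins. Deciding the winner is PSPACE-complete [Sch78], even when every $E$ has exactly six elements [RW21]. So we convert $\Phi$ to such an instance in which Breaker wins exactly when $\Phi$ is true.

In both parts a ballot places one *token*, either a vote or a veto, and we let $x$ count tokens. For $v\in U$ and $1\le r\le6$, create *literals* $f_{v,r}$ and $t_{v,r}$. There are $n=6|U|$ voters, who alternately represent the two players in their order of play.

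A final tally is *legal* if, for each $v$, either all six $f_{v,r}$ or all six $t_{v,r}$ have a token. This uses up all $n$ tokens. In the first case $v$ is awarded to Maker, and in the second to Breaker.

The list consists of alarms, then one candidate $c_E$ for each set $E$, and then the designated candidate $o$. Each listed $c$ has a *watch set* $W_c$. There is one alarm for each pair $\{f_{v,r},t_{v,r'}\}$, and that pair is its watch set. For $E=\{v_1,\ldots,v_6\}$, the watch set of $c_E$ is $\{t_{v_1,1},\ldots,t_{v_6,6}\}$, and $W_o=\emptyset$. A tally is legal exactly when it has a token in the watch set of each of these alarms. We will choose tests (with one extra alarm in part 2) that have the following property.

(∗) On an illegal tally some alarm is active. On a legal tally, the active candidates are those whose watch sets have no token.

Maker's voters rank the $c_E$ above $o$, Breaker's voters rank $o$ above the $c_E$, and all rank the alarms below these. By backward induction, play stays within the positions that extend to legal tallies, and there the game is zero-sum. Each move either awards a new vertex to a player or fills in another copy of a vertex already awarded.

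The player with a winning Maker–Breaker strategy still wins. She follows it in a private play, in which her vertices have really been awarded to her and all the opponent's real vertices are his. If his real move gives him a vertex that is privately free, she records that move, and otherwise she records an arbitrary one. Her prescribed reply has not been awarded to him, so she takes it, or makes a harmless move if it is already hers. Her real vertices eventually include her private ones. Thus $o$ wins exactly when Breaker does.

It remains to obtain (∗), and to simplify the tests by adding blocks. We write each test as $\phi_c>0$ and call $\phi_c$ the *margin* of $c$.

*Part 1.* Add candidates $L,z_1,\ldots,z_6$. Layer 0 consists of the $f_{v,r}$ and the $z_r$. For $r\ge1$, layer $r$ consists of the $t_{v,r}$. Put
$$d_u=x_u-x_L,\quad w_u=2\qquad\text{for $u$ in layer }0,$$
$$d_u=\lceil(x_u+x_L)/2\rceil-x_{z_r},\quad w_u=1\qquad\text{for $u$ in layer }r\ge1.$$
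The *lever* of layer 0 is $L$, and that of layer $r\geq1$ is $z_r$. All our margins have the form
$$\phi_c=x_c-x_L-\sum_{u\in W_c}w_ud_u-\theta_c,$$
where $W_c$ has at most one member in each layer. One token raises such a margin by at most 1.

Initially we use the watch sets and $\theta_c=-1$. An alarm with no token in its watch set has margin at least $1+x_L-\lceil x_L/2\rceil>0$. On legal tallies, $x_L$, the $x_{z_r}$, and the $x_c$ are all zero. So (∗) holds.

We remove the layers in the order $6,5,\ldots,0$, using one block for each. Consider layer $r$, with members $u_1,\ldots,u_J$. Let $K$ bound all $|\phi_c|$ and $|d_u|$ on the tallies of the present voters. Put $G=2K$ and $B=4(K+JG)$.

We add each $u_i$ to the list, making it active when $d_{u_i}+iG>0$. For $r=0$ this is a difference test. For $r\ge1$ it is the test $x_{u_i}-x_L-2d_{z_r}+2iG>0$, which has the required form. A listed $c$ with $u_i\in W_c$ receives the margin
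$$\phi'_c=\phi_c+w_{u_i}(d_{u_i}+iG)-B,$$
in which the term for $u_i$ has canceled, and is placed between $u_i$ and $u_{i+1}$. Every other listed $c$ receives the margin $\phi'_c=\phi_c-B$ and is placed before $u_1$. The block has $B$ voters.

If the block elects $c$, then $\phi'_c(X)>0$ and the candidate $u_i\in W_c$, if there is one, is inactive. So $\phi_c(X)>B$, and hence $\phi_c(x)>0$.

Conversely, suppose that $\phi_c(x)>0$. If $u_i\in W_c$, the block puts $d_{u_i}(x)+iG$ tokens on the lever. It puts all other tokens on $c$. Each of these tokens raises $\phi_c$ by exactly 1. (When $r=0$, this uses the fact that the other layers are gone.) So $\phi'_c(X)=\phi_c(x)>0$. The candidate $u_i$ is inactive, and since $G=2K$, so are $u_1,\ldots,u_{i-1}$. Any other previously listed candidate has new margin at most $K+3(K+JG)-B\le0$. So $c$ is elected.

After these seven steps the game is basic. Each step increases its size polynomially.

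*Part 2.* Here the margins are affine, and we use the following step. Suppose we have unlisted candidates $u_1,\ldots,u_J$ with linear forms $\psi_{u_i}$. Suppose also that the linear part of each listed candidate's margin $\phi_c$ is
$$\psi_c-\sum_{i\le j(c)}\psi_{u_i}$$
for some index $j(c)\geq0$ and linear form $\psi_c$, where the following hold.

- The coefficient of $u_i$ is $-1$ in $\psi_{u_i}$ and is 0 in every other $\psi$.
- For each value $j$ of $j(c)$ there is a *lever*, a candidate with coefficient 1 in every $\psi_c$ with $j(c)=j$ and coefficient 0 in $\psi_{u_1},\ldots,\psi_{u_j}$.
- All coefficients of each $\phi_c$ and each $\psi_c$ are at most 1.

Then one block yields a simulating game whose margins have the forms $\psi$ as their linear parts.

To prove this, let $K\geq1$ bound all $|\phi_c|$ and $|\psi_{u_i}|$ on the tallies of the present voters, and let the block have $B=3KJ$ voters. List each $u_i$ with margin $\psi_{u_i}+2K$. Give $c$ the margin
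$$\phi'_c=\phi_c+\sum_{i\le j(c)}(\psi_{u_i}+2K)-B.$$
Place $c$ after $u_{j(c)}$ and before $u_{j(c)+1}$, keeping the old order among candidates with equal $j(c)$.

If $c$ is elected, then $\phi_c(X)>B$, and so $\phi_c(x)>0$. Conversely, let $c$ be the first active candidate at $x$. The block puts $\psi_{u_i}(x)+2K\ge K$ tokens on each $u_i$ with $i\le j(c)$, which makes these inactive, and puts the rest on the lever. If $j(c')=j(c)$, then $\phi'_{c'}(X)=\phi_{c'}(x)$. If $j(c')<j(c)$, then $\phi'_{c'}(X)\le\phi_{c'}(x)-K\le0$. So $c$ is elected, which proves the step.

Now enumerate the literals as $y_0,\ldots,y_I$, and add candidates $y_{I+1},y_{I+2},e_0,\ldots,e_{I+1}$. Put $F_l=x_{y_0}+\cdots+x_{y_l}$ and
$$F^*=F_{I+1}-\sum_{l=0}^{I}(F_l-x_{e_l})-(F_I-x_{e_{I+1}}).$$
As forms in the literals alone, $F_0,\ldots,F_I$ are an integer basis and $F^*=-(F_0+\cdots+F_I)$. So every integer form in the literals is a nonnegative integer combination of these forms.

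We choose a sequence of fresh candidates $u_i$, each with $\psi_{u_i}$ equal to $F^*-x_{u_i}$ or to some $F_l-x_{u_i}$ with $l\le I$. For every listed $c$ we take $\psi_c=F_{I+2}-x_c$.

The first three $u_i$ use $F_I$. They serve an extra alarm $a$, with $j(a)=3$ and
$$\phi_a=2(n-F_I)+x_{y_{I+1}}+x_{y_{I+2}}+x_{u_1}+x_{u_2}+x_{u_3}-x_a.$$
If $d$ tokens miss the literals, this is at least $d$, and it is zero when $d=0$. For each remaining listed $c$ in turn, extend the sequence, and choose $j(c)$ and the constant term, so that $\phi_c$ restricted to the literals is $1-\sum_{y\in W_c}x_y$. This takes polynomially many $u_i$. All coefficients of $\phi_c$ are at most 1, and (∗) holds.

We apply the step three times.

1. Use the sequence just chosen, with lever $y_{I+2}$. Afterward each linear part is $F^*-x_c$ or some $F_l-x_c$.
2. Use $e_0,\ldots,e_{I+1}$, with the forms subtracted in the definition of $F^*$. If $c$ has linear part $F^*-x_c$, it uses all of them, with $\psi_c=F_{I+1}-x_c$ and lever $y_{I+1}$. Every other $c$ has $j(c)=0$ and lever $y_0$. Afterward each linear part is some $F_l-x_c$.
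3. Use $y_1,\ldots,y_{I+2}$, with $\psi_{y_i}=-x_{y_i}$. If $c$ has linear part $F_l-x_c$, take $j(c)=l$, $\psi_c=x_{y_0}-x_c$, and lever $y_0$.

Since tokens are vetoes, the resulting tests are absolute tests and difference tests with the single reference $y_0$.

Choose $q\ge10$ to exceed the number of candidates used in either part. Any further candidates are idle. ❑ Claim 2.8, parts 1 and 2

**The core with many different scores**

**Proof of Claim 2.8, part 3** Let $\delta$ be the difference between the largest and smallest entries of $\beta$. We will evaluate a circuit by means of quantities that can only increase.

*The circuit.* There are two teams, True and False. For each variable of $\Phi$, in quantifier order, create two literal vertices. They are owned by True if the variable is existential and by False otherwise. Follow them with two NOT gates owned by the other team, one for each literal. The literals feed no other gates.

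True now owns vertices carrying both polarities of each variable. Using De Morgan's laws and double negations, add NOR gates of fan-in and fan-out at most 2, ending in a gate $\omega$ owned by True that computes the matrix of $\Phi$. Each gate is owned by the team opposite to the one that owns its inputs. The *turns*, in topological order, are the literal pairs, their pairs of NOT gates, and the remaining gates other than $\omega$, taken singly.

Each vertex $v$ has a quantity $\xi_v$. For each literal pair $\{u,v\}$ and each wire $u\to v$ there is a constraint $e$, with its own slack quantity $\xi_e$:
$$\xi_u+\xi_v+\xi_e=H_e\quad\text{(pair)},\qquad 2\xi_u+\xi_v+\xi_e=H_e\quad\text{(wire)}.$$
We write these as $\ell_e=H_e-\sum_ia_{e,i}\xi_i=0$. The constants $H_e$ are chosen below.

*The seats.* Reserve a stretch of $q$ positions at the top of $\beta$ for each quantity $i$. In it, choose two adjacent positions whose scores differ, say by $\gamma_i>0$. These are the *seats* of references $t_i$ (above) and $\bar t_i$ (below), which together form a *class*. Every other position in these stretches is the seat of a reference that forms a class by itself.

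At the bottom we seat *groups* of $q$ alarms, each group in a window of $q$ consecutive positions. From the bottom up, there is first one guard group for each class, starting with the highest class. Then, for each constraint $e$, there are consecutive groups $A_e$ and $B_e$. For a group $G$, let $\mu_G$ be the mean score of its window and let $g_G>0$ be the gcd of the score differences there.

Directly above the groups we seat a *release alarm* $r_i$ for each quantity $i$ outside the first turn. The later a quantity's turn, the lower its alarm's seat, with $\omega$ and the slacks counting as last. The remaining positions form the *middle*. It holds the designated candidate $w$, a default candidate $o$, and at least one idle candidate. The required length $Q_0$ is polynomial in $|\Phi|$ and does not depend on $\beta$.

*The tests.* Let $N$ be the number of voters and $\sigma(c)$ the score of $c$'s seat. For a reference $t$, put $\Delta(t)=x_t-N\sigma(t)$. An alarm $c$ in group $G$ is active when $x_c-N\mu_G$ exceeds its *bound*. The bounds are as follows, and all unspecified bounds are 0.

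- A guard group has one alarm with bound $\Delta(t)$ for each $t$ in its class.
- $A_e$ has $a_{e,i}$ alarms with bound $\Delta(t_i)$ for each $i$, and one with bound $H_e$.
- $B_e$ has $2a_{e,i}$ alarms with bound $\Delta(\bar t_i)$ for each $i$, and two with bound $-H_e$.

Let $\lambda_i$ be the least common multiple of $\gamma_i$ and of the $g_G$ for all groups that refer to $t_i$ or $\bar t_i$. For a vertex $v$, let $\Gamma_v$ be $\lambda_v$ times the product of the $\lambda_e$ over the constraints containing $v$. Put $\Gamma=\max_v\Gamma_v$. A vertex occurs in at most four constraints, so $\Gamma\le\delta^{O(1)}$. Put $H=100\Gamma$. Let $H_e$ be the least multiple of $\lambda_e$ that is at least $H$ for a pair, and at least $2H$ for a wire.

Each turn is played by $H$ voters of its owner's team. A *final phase* of at least $3H$ True voters follows. We make $N$ a multiple of $q$ large enough that Claim 2.3, with $D=3H$, applies in every window to the ballots cast before the final phase.

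The *deadline* $s_i$ of $r_i$ is the number of voters before the turn of $i$. For $\omega$ and the slacks it is the number of voters before the final phase. We say that $r_i$ *goes off* if, after $s_i$ ballots,
$$x_{r_i}-x_{t_i}>s_i(\sigma(r_i)-\sigma(t_i)).$$
Its actual test on the final tally has this threshold increased by $(N-s_i)\delta$. So the later voters can make $r_i$ active exactly when it has gone off. After its deadline, $r_i$ and its seat join the middle.

Let $W$ be the sum over all voters of the highest middle score at that time if the voter belongs to True, and of the lowest middle score otherwise. The candidate $w$ is active when $x_w-W-\Delta(t_\omega)>H/2$, and $o$ is always active. All these are difference or absolute tests.

The list has the release alarms in order of deadline, then the group alarms, then $w$, and then $o$. Voter $k$ ranks first the release alarms with deadlines less than $k$. Next she ranks $w$ and $o$, with $w$ higher exactly if she belongs to True. The other alarms come last.

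*Legal plays.* A play is *legal* if no release alarm goes off and no group alarm is active. A history is *viable* if it extends to a legal play.

Suppose that an alarm goes off for the first time after ballot $k$. All later voters rank the alarms with deadlines at most $k$ at the top, so by Observation 2.2 one of these wins. It has deadline exactly $k$, and voters $1,\ldots,k$ all rank it below $w$ and $o$. Backward induction now shows the following for histories in which nothing has gone off. From a nonviable history the winner is an alarm that the voters so far rank below $w$ and $o$. From a viable history play stays viable, and its outcome is that of the zero-sum game between the teams on the viable histories.

We next describe the legal plays. Consider the first guard group. Its total is at least that of its window, and the total of its class is at most that of the class's seats. Summing its tests forces equality in both, and in each individual test. By induction over the guard groups, every ballot gives each class and each guard group exactly the scores of its positions.

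Let $\xi_i$ be $\gamma_i$ times the number of ballots that *swap* the scores of $t_i$ and $\bar t_i$. Then $\Delta(t_i)=-\xi_i$ and $\Delta(\bar t_i)=\xi_i$. So the bounds in $A_e$ sum to $\ell_e$, and those in $B_e$ sum to $-2\ell_e$. Continuing upward, $A_e$ forces $\ell_e\ge0$, and $A_e\cup B_e$ forces $-\ell_e\ge0$. Hence $\ell_e=0$, both groups always receive the scores of their windows, and each of their alarms meets its bound exactly. Continuing through the release alarms, each of the first $s_i$ ballots gives $r_i$ the score of its seat and does not swap $t_i$ and $\bar t_i$.

Call a ballot *orderly* if it respects the classes, groups, and release alarms in this way. Call $\xi^*$ a *solution* if it satisfies all constraints and each $\xi_i^*$ is a nonnegative multiple of $\lambda_i$. Since $x_c-N\mu_G\in g_G\mathbb Z$ for each $c\in G$, a legal play consists of orderly ballots and ends in a solution.

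Conversely, consider an orderly history that ends no later than the start of the final phase, and suppose that some solution $\xi^*$ is at least the current $\xi$. The final phase can perform the missing swaps. By Claim 2.3, it can also bring each group alarm exactly to its bound. So such a history is viable. In particular, the empty history is viable.

*The strategies.* Consider the team that wins the formula game $\Phi$. Its voters always cast orderly ballots. They put $w$ at the top of the middle if the team is True, and at the bottom of the middle if it is False. This guarantees $x_w\ge W$ in the first case and $x_w\le W$ in the second.

The team assigns its own variables according to its winning strategy. When it reaches the NOT gates of an opponent's variable, viability implies that one of the two literals has quantity at most $H/2+\Gamma$. It declares that literal false and the other true. This assigns Boolean values to the vertices as play proceeds. In each of its turns, the team raises its vertex of value 1, if there is one, to at least $0.9H$.

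We show by induction that it can do so viably. First, an opponent's gate of value 0 has an input of value 1, which the team has already raised. So that gate's quantity never exceeds $0.2H+\Gamma$. Thus, when the team is to raise a gate $v$, all inputs of $v$ have quantity at most $H/2+\Gamma$.

Now let $v$ be the gate or literal to be raised, and take a solution $\xi^*\ge\xi$. Reduce each vertex coordinate $\xi_u^*$ by multiples of $\Gamma_u$ until it lies in $[\xi_u,\xi_u+\Gamma)$, and adjust the slacks. This is again a solution, and it still dominates $\xi$ because the current slacks are zero.

Next increase $\xi_v^*$ by multiples of $\Gamma_v$ into $[0.9H,0.9H+\Gamma)$, again adjusting the slacks. The vertex $v$, its partner if it is a literal, and its successors all have current quantity zero. So the slacks stay nonnegative, by the following three inequalities for incoming wires, outgoing wires, and pairs:
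$$2(H/2+2\Gamma)+0.9H+\Gamma\le2H,\qquad 2(0.9H+\Gamma)+\Gamma\le2H,\qquad 0.9H+2\Gamma\le H.$$
The team's $H$ voters suffice to swap until $\xi_v=\xi_v^*$.

If $\Phi$ is true, then $\omega$ has value 1. The same argument lets the final phase complete a legal play with $\xi_\omega\ge0.9H$, and $w$ wins. If $\Phi$ is false, then $\omega$ has value 0, so every legal completion has $\xi_\omega\le0.2H+\Gamma<H/2$, and $o$ wins. ❑ Claim 2.8

This completes the proof of Theorem 2.1. ❑

## 3 Scoring Rules That Need Not Be Pure

The proof used purity only to ensure that the vectors behave consistently for large $m$. It therefore also gives the following.

**Theorem 3.1** *Let $f$ be a polynomially bounded scoring rule, not necessarily pure. If $\alpha_1=\alpha_{m-1}$ for all $m\geq2$, then $\mathrm{SW}_f$ is in P. If $\alpha_2>\alpha_{m-1}$ for all sufficiently large $m$, then $\mathrm{SW}_f$ is PSPACE-complete.*

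Indeed, the algorithm uses only the vector for the given number of candidates. Under the second hypothesis, the reduction uses only the vector $f(Q^3)$, which it computes and inspects.

In every hard case of Theorems 2.1 and 3.1, finding an equilibrium ballot for the next voter is also PSPACE-hard under Turing reductions, since solving that problem once for each remaining voter reveals the winner.

## 4 Conclusions

Among pure, polynomially bounded scoring rules, the equilibrium winner of a sequential election in progress is easy to compute for veto and for the trivial rule, and is PSPACE-complete for every other rule. Two questions remain. Does the same dichotomy hold when no ballots have been cast in advance? And does it hold for rules such as the harmonic rule, whose scores become exponentially large when scaled to integers?

## References

[BD10] N. Betzler and B. Dorn. Towards a dichotomy for the Possible Winner problem in elections based on scoring rules. *Journal of Computer and System Sciences*, 76(8), 2010.

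[BR12] D. Baumeister and J. Rothe. Taking the final step to a full dichotomy of the Possible Winner problem in pure scoring rules. *Information Processing Letters*, 112(5), 2012.

[DE10] Y. Desmedt and E. Elkind. Equilibria of plurality voting with abstentions. In *Proceedings of ACM EC*, 2010.

[Elk26] E. Elkind. Subgame-perfect Nash equilibria of plurality voting with abstention: A PSPACE-completeness result for restricted ballots. arXiv:2609.24292, 2026.

[HH07] E. Hemaspaandra and L. Hemaspaandra. Dichotomy for voting systems. *Journal of Computer and System Sciences*, 73(1), 2007. Also arXiv:cs/0504075.

[HHR14] E. Hemaspaandra, L. Hemaspaandra, and J. Rothe. The complexity of online manipulation of sequential elections. *Journal of Computer and System Sciences*, 80(4), 2014.

[HHS14] E. Hemaspaandra, L. Hemaspaandra, and H. Schnoor. A control dichotomy for pure scoring rules. In *Proceedings of AAAI*, 2014.

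[Mou83] H. Moulin. *The Strategy of Social Choice*. North-Holland, 1983.

[RW21] M. L. Rahman and T. Watson. 6-uniform Maker-Breaker game is PSPACE-complete. In *Proceedings of STACS*, 2021.

[Sch78] T. Schaefer. On the complexity of some two-person perfect-information games. *Journal of Computer and System Sciences*, 16(2), 1978.

[SM73] L. Stockmeyer and A. Meyer. Word problems requiring exponential time. In *Proceedings of ACM STOC*, 1973.

[XC10] L. Xia and V. Conitzer. Stackelberg voting games: Computational aspects and paradoxes. In *Proceedings of AAAI*, 2010.
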